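\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\up}{\tilde{\lambda}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\hh}{\mathrm{h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A self-certifying Rayleigh--Ritz method]{A self-certifying Rayleigh--Ritz method for the eigenvalue problem of the biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that guaranteed lower bounds for the eigenvalues of the clamped plate on any polygon can be computed from upper bounds alone. The input is a list of Rayleigh--Ritz values from an arbitrary conforming space, together with the area, the perimeter, the angles and one separation length of the polygon. No second discretization, residual, mesh condition or spectral gap is involved. For a fixed index, the width of the enclosure is at most a tolerance $\epsilon$ plus twice the sum of the true errors of the first $\mathcal{O}(\log^2(1/\epsilon))$ Ritz values. On nested spaces, this gives monotone two-sided bounds which converge at the rate of the upper bounds, up to logarithmic factors. The proof rests on a trace formula with an explicit, exponentially small remainder.
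\end{abstract}

\maketitle

\section{Introduction}

The biharmonic eigenvalue problem describes the free vibration of a clamped thin plate. Two things are asked of a numerical method for it. It should work on nested spaces, so that multi-level algorithms such as \cite{LinXie} apply, and it should enclose each eigenvalue from both sides. Zhang, Xi and Ji \cite{ZXJ} pointed out a conflict between these requests: the elements which give nested spaces are conforming, and conforming elements give upper bounds. They turned to a nested mixed formulation, observed one-sided convergence in experiments, and left guaranteed bounds open. This paper shows that on polygons the conflict disappears, because the conforming upper bounds already determine convergent lower bounds.

There are many ways to bound plate eigenvalues from below. Nonconforming elements with explicit interpolation constants are used in \cite{CG,Liu}. Stabilized variants reach optimal a priori and adaptive rates \cite{CP1,CP2}, and mixed methods are treated in \cite{Gallistl}. The method of intermediate problems \cite{WS} needs a solvable base problem. The Lehmann--Goerisch method \cite{BG,Wieners} needs dual variables and a rough lower bound for a higher eigenvalue. A posteriori estimators, see \cite{GuoLiang} for a recent one, need residuals and usually a sufficiently fine mesh. Each of these approaches requires more than the Ritz values. Bounds which depend only on the area also exist, since the $k$-th plate eigenvalue exceeds the square of the $k$-th membrane eigenvalue, and the latter has recently been estimated in \cite{WangXie,Speciel,TangWang}. They do not improve under refinement.

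Our starting point is an old observation of Trefftz \cite{Trefftz}, developed by Fichera \cite{Fichera} into the method of orthogonal invariants. If $\sum_j f(\lambda_j)$ is known for a decreasing function $f$, then upper bounds for the other eigenvalues give a lower bound for the remaining one. The difficulty is to know the sum. The classical choice is $f(\lambda)=\lambda^{-q}$, which involves the Green function of the domain, and for a general plate this has to be approximated from above by a second method. In the theory of automorphic forms, trace formulas are used in a related way to check that no eigenvalue has been missed \cite{BS}.

In this paper, we take $f(\lambda)=(1+\lambda/\kappa^4)^{-q}$ with $\kappa$ and $q$ of the order of the number of requested digits. The sum is then given by a closed expression in the area, the perimeter and the angles, up to an explicit exponentially small error (Theorem \ref{thm:trace}). The main result (Theorem \ref{thm:main}) turns any upper bounds $\up_j\geqslant\lambda_j$, $j=1,\dots,n$, into numbers $\lo_k$ with
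$$
\lo_k\leqslant\lambda_k\leqslant\up_k,\qquad
\up_k-\lo_k\leqslant 2\sum_{j=1}^n(\up_j-\lambda_j)+C\kappa^62^{-q}.
$$
The enclosure always holds. The estimate of its width holds once $n\geqslant|\Omega|\kappa^2/4$ and $\kappa$ is large enough for the index $k$; the constant $C$ is explicit. Three features may be noted: (1) the trial space is arbitrary, so finite elements, splines and spectral methods are certified by one formula; (2) the discrete eigenvalue problem need not be solved exactly, and no inertia count is needed to identify the index; and (3) multiple and clustered eigenvalues need no special treatment. We know of no earlier convergent lower bounds for clamped polygonal plates which use Ritz values as the only computed data.

We also state what is not achieved. The rates lose logarithmic factors against those of \cite{CP1,CP2}. The proved bound on the remainder is very pessimistic, so that the result is at present a theoretical one; this is quantified in Section \ref{sec:ne}.

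The paper proceeds as follows. Section \ref{sec:abs} contains the abstract enclosure and two auxiliary estimates. In Section \ref{sec:bih}, we prove the trace formula and deduce the single-level and multi-level results. Section \ref{sec:ne} illustrates the size of the constants, and Section \ref{sec:cr} closes with some remarks.

\section{Eigenvalue enclosures by the aid of a trace}\label{sec:abs}

This section is independent of the differential operator. It provides
\begin{itemize}
\item[--] lower bounds in terms of upper bounds and a trace (Lemma \ref{lem:abs});
\item[--] an error bound for the Ritz vectors (Lemma \ref{lem:space});
\item[--] an estimate for an iteration started from a coarse space (Lemma \ref{lem:iter}).
\end{itemize}
The arguments are classical in nature, and we include them in the form needed later.

\subsection{Preliminaries}

Let $V$ be an infinite-dimensional Hilbert space with inner product $a(\cdot,\cdot)$, densely and compactly embedded in a Hilbert space $L$ with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The problem $a(u,v)=\lambda(u,v)$, $v\in V$, has eigenvalues $0<\lambda_1\leqslant\lambda_2\leqslant\cdots$ and $L$-orthonormal eigenvectors $u_j$. For a finite-dimensional $W\subset V$, denote the Ritz values by $\lambda_j(W)$. By the min-max principle, $\lambda_j(W)\geqslant\lambda_j$.

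Define $T_W:L\to W$ by $a(T_Wg,v)=(g,v)$ for $v\in W$, and set $T:=T_V$. Then $((T-T_W)g,g)=\|(T-T_W)g\|_a^2$. With $\eta(W):=\|T-T_W\|_{L\to L}$, Weyl's inequality gives
\begin{equation}\label{eq:weyl}
0\leqslant \lambda_j^{-1}-\lambda_j(W)^{-1}\leqslant\eta(W),\qquad j\leqslant\dim W.
\end{equation}

\subsection{Lower bounds from upper bounds}

\medskip\noindent\textbf{Hypothesis HT.} The function $f:[0,\infty)\to(0,1]$ is convex, continuously differentiable and onto, with $f'<0$. Numbers $\Theta$ and $\varepsilon$ are given such that $|\sum_{j\geqslant1}f(\lambda_j)-\Theta|\leqslant\varepsilon$.
\medskip

For numbers $\up_1\leqslant\dots\leqslant\up_n$ with $\up_j\geqslant\lambda_j$, define
\begin{equation}\label{eq:lower}
D:=\Theta+\varepsilon-\sum_{j=1}^nf(\up_j),\qquad
\lo_k:=f^{-1}\big(\min\{1,f(\up_k)+D\}\big),\quad 1\leqslant k\leqslant n.
\end{equation}

\begin{lemma}\label{lem:abs}
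Assume {\bf HT}. Then $D>0$, and the following hold for $1\leqslant k\leqslant n$.
\begin{enumerate}
\item $\lo_k\leqslant\lambda_k$.
\item $\lo_k$ does not decrease if the upper bounds are improved or further upper bounds are appended.
\item Both $\up_k-\lo_k$ and $\sum_{j\leqslant k}(\up_j-\lambda_j)$ are at most $D/|f'(\up_k)|$.
\item $D\leqslant|f'(0)|\sum_{j\leqslant n}(\up_j-\lambda_j)+\sum_{j>n}f(\lambda_j)+2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S:=\sum_{j\leqslant n}(f(\lambda_j)-f(\up_j))+\sum_{j>n}f(\lambda_j)$. All its terms are nonnegative, $S>0$, and $S\leqslant D\leqslant S+2\varepsilon$ by {\bf HT}. Hence $f(\lambda_k)\leqslant f(\up_k)+D$, which is (1). Item (2) follows from $f(\up_k)+D=\Theta+\varepsilon-\sum_{j\neq k}f(\up_j)$. By convexity, $|f'(\up_k)|\leqslant|f'|\leqslant|f'(0)|$ on $[0,\up_k]$. Together with $f(\lo_k)-f(\up_k)\leqslant D$ and $S\leqslant D$, this gives (3). Item (4) follows from $|f'|\leqslant|f'(0)|$ and $D\leqslant S+2\varepsilon$.
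\end{proof}

\begin{lemma}\label{lem:space}
Let $\tilde u_1,\dots,\tilde u_k$ be $L$-orthonormal Ritz vectors with Ritz values $\up_1,\dots,\up_k$, and let $\Pi$ be the orthogonal projection onto ${\rm span}\{u_1,\dots,u_k\}$. Then
$$
\Big(1-\frac{\lambda_k}{\lambda_{k+1}}\Big)\sum_{j\leqslant k}\|\tilde u_j-\Pi\tilde u_j\|_a^2\leqslant\sum_{j\leqslant k}(\up_j-\lambda_j).
$$
\end{lemma}

\begin{proof}
The numbers $p_i:=\sum_{j\leqslant k}(\tilde u_j,u_i)^2$ lie in $[0,1]$ and add up to $k$. So the right-hand side equals $\sum_{i>k}(\lambda_i-\lambda_k)p_i+\sum_{i\leqslant k}(\lambda_k-\lambda_i)(1-p_i)$. The sum on the left equals $\sum_{i>k}\lambda_ip_i$.
\end{proof}

\subsection{Iteration from a coarse space}

\begin{lemma}\label{lem:iter}
Let $G\subset W\subset V$ be finite-dimensional, and let $\Lambda\eta(G)\leqslant1/2$. If $\lambda_j(W)\leqslant\Lambda/2$, then $j\leqslant\dim G$, and
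$$
\lambda_j(T_W^pG)\leqslant(1+4^{-p})\lambda_j(W),\qquad p=0,1,2,\dots.
$$
\end{lemma}

\begin{proof}
Let $E$ be spanned by the Ritz vectors of $W$ with Ritz values at most $\Lambda$. Let $P_E$ and $P_G$ be the $a$-orthogonal projections onto $E$ and $G$. Every $u\in E$ is $T_Wg$ with $\|g\|^2\leqslant\Lambda\|u\|_a^2$, whence
$$
\|u-P_Gu\|_a^2=((T_W-T_G)g,g)\leqslant\eta(G)\|g\|^2\leqslant\tfrac12\|u\|_a^2.
$$
Thus $M:=P_EP_G|_E\geqslant1/2$. For $\phi\in E$, the vector $w:=P_GM^{-1}\phi\in G$ satisfies $P_Ew=\phi$ and $\|w\|_a^2\leqslant2\|\phi\|_a^2$, so that $\|w-\phi\|_a\leqslant\|\phi\|_a$.

Now let $u$ lie in the span of the first $j$ Ritz vectors, and take $\phi=T_W^{-p}u$. Then $T_W^pw=u+r$, where $r$ is orthogonal to $E$ in both inner products, and $\|r\|_a\leqslant\Lambda^{-p}\lambda_j(W)^p\|u\|_a\leqslant2^{-p}\|u\|_a$. The vectors $u+r$ form a $j$-dimensional subspace of $T_W^pG$, on which the Rayleigh quotient is at most $(1+4^{-p})\lambda_j(W)$.
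\end{proof}

\section{Certified method for the biharmonic eigenvalue problem}\label{sec:bih}

In this section, we verify {\bf HT} for the clamped plate (Theorem \ref{thm:trace}). We then derive the enclosure for an arbitrary conforming space (Theorem \ref{thm:main}) and a scheme on nested spaces (Theorem \ref{thm:multi}).

\subsection{The eigenvalue problem and its trace formula}

Let $\Omega\subset\R^2$ be a bounded Lipschitz polygon, possibly nonconvex and with holes. Let $\alpha_v\in(0,2\pi)\setminus\{\pi\}$ be the interior angle at the vertex $v$, and let $W_v$ be the infinite wedge which coincides with $\Omega$ near $v$. We seek $(\lambda,u)\in\R\times H^2_0(\Omega)$, $u\neq0$, such that
\begin{equation}\label{eq:evp}
\int_\Omega\Delta u\,\Delta w=\lambda\int_\Omega uw,\qquad\forall\,w\in H^2_0(\Omega).
\end{equation}
Discs $B(x,r)$ are open. We fix a length $\delta>0$ with the following property.

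\medskip\noindent\textbf{Assumption AG.} With $R_v:=\delta/\sin(\alpha_v/2)$, the discs $B(v,R_v)$ are pairwise disjoint, and $\Omega$ coincides with $W_v$ in $B(v,R_v+\delta)$. If $x$ lies in none of the discs $B(v,R_v)$, then $B(x,\delta)$ meets at most one edge.
\medskip

For a wedge with vertex $v$ and angle $\alpha$, the disc $B(x,|x-v|\sin(\alpha/2))$ meets at most one edge and does not contain $v$. Hence {\bf AG} holds for every sufficiently small $\delta$. Define
\begin{gather}
A_\Omega:=|\Omega|+\delta|\partial\Omega|+15\sum_vR_v^2,\qquad
\beta:=\frac{1}{8\sqrt2}+\frac{\Gamma(3/4)^2}{4\pi^{3/2}},\nonumber\\
c(\alpha):=\frac14+\frac{\pi}{24\alpha}-\frac{7\alpha}{24\pi}
-\frac1{4\pi}\int_0^\infty\log\Big(1-\frac{\xi^2\sin^2\alpha}{\sinh^2\alpha\xi}\Big)d\xi.\label{eq:corner}
\end{gather}
For an integer $q\geqslant2$ and $\kappa>0$, set
\begin{gather}
f(\lambda):=(1+\lambda/\kappa^4)^{-q},\qquad
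\varepsilon:=500\cdot2^qA_\Omega\,\kappa^2e^{-\kappa\delta/2},\label{eq:f}\\
\Theta:=\frac{|\Omega|\kappa^2}{8}\prod_{i=1}^{q-1}\Big(1-\frac1{2i}\Big)
-\beta|\partial\Omega|\,\kappa\prod_{i=1}^{q-1}\Big(1-\frac1{4i}\Big)+\sum_vc(\alpha_v).\label{eq:Theta}
\end{gather}

\begin{theorem}\label{thm:trace}
Assume {\bf AG} and $\kappa\delta\geqslant4$. Then the eigenvalues of \eqref{eq:evp} satisfy {\bf HT} with the data \eqref{eq:f} and \eqref{eq:Theta}.
\end{theorem}

The proof is given after the lemmas of the next two subsections.

\begin{remark}
For the Dirichlet Laplacian, the corresponding heat trace formula with exponentially small remainder is due to van den Berg and Srisatkunarajah \cite{BS88}, following Kac \cite{Kac}. We use the same splitting into interior, edge and corner contributions. Their tools, the maximum principle and separation of variables in a wedge, are not available for the clamped plate. We replace the first by exponential weights in the manner of Combes--Thomas and Davies \cite{Davies}, and the second by a conservation law. The link between a corner term and a determinant on a strip is familiar from conformal field theory \cite{CardyPeschel}. The constant $\beta$ corresponds to the known second Weyl coefficient \cite{SV}.
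\end{remark}

\subsection{Locality of the Green function}

To compute the corner term, we shall compare clamped edges with hinged ones. The following setting covers both. For $\kappa>0$, write $N(u)^2:=\|\Delta u\|^2+\kappa^4\|u\|^2$, with $L^2$ norms.

\begin{definition}
Let $U\subset\R^2$ be open. A complex space $\cV\subset\{u\in H^1_0(U):\Delta u\in L^2(U)\}$ is \emph{admissible} if it is complete in the norm $N$, closed under conjugation, and closed under multiplication by smooth functions with bounded derivatives up to order two. Two admissible spaces \emph{agree} on a disc $B$ if $U_1\cap B=U_2\cap B$, and $\chi\cV_1\subset\cV_2$, $\chi\cV_2\subset\cV_1$ for all $\chi\in C_c^\infty(B)$.
\end{definition}

For $u$ in an admissible space,
\begin{equation}\label{eq:basic}
\|\nabla u\|^2\leqslant\|\Delta u\|\|u\|\leqslant\frac{N(u)^2}{2\kappa^2},\qquad
|u(x)|^2\leqslant\frac{N(u)^2}{2\pi\kappa^2}.
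\end{equation}
Indeed, the Dirichlet Green function of $\kappa^2-\Delta$ is dominated by the free one, whose squared $L^2$ norm is $1/(4\pi\kappa^2)$, and $\|(\kappa^2-\Delta)u\|^2\leqslant2N(u)^2$.

Let $\Re\zeta\geqslant\kappa^4/2$, and let $a_\zeta(u,w):=\int_U(\Delta u\Delta w+\zeta uw)$, a bilinear form. Since $\Re a_\zeta(u,\bar u)\geqslant N(u)^2/2$, there is a unique $g_y\in\cV$ with $a_\zeta(g_y,w)=w(y)$ for all $w\in\cV$. The Green function $G(x,y):=g_y(x)$, extended by zero outside $U\times U$, is symmetric and holomorphic in $\zeta$. By \eqref{eq:basic}, $|G|\leqslant1/(\pi\kappa^2)$.

\begin{lemma}\label{lem:local}
Let $\Re\zeta\geqslant\kappa^4/2$. If two admissible spaces agree on $B(x,d)$ and $|x-y|\leqslant1/\kappa$, then
$$
|G_1(x,y)-G_2(x,y)|\leqslant\varrho(d):=1000\,\kappa^{-2}e^{-\kappa d/2}.
$$
\end{lemma}

\begin{proof}
For $\kappa d\leqslant8$ the bound on $|G|$ suffices. Let $\kappa d>8$ and $\gamma:=\kappa/4$. Set $\varphi(p):=\vartheta\big((1+\gamma^2|p-x|^2)^{1/2}-1\big)$, where $\vartheta$ is smooth and bounded, $\vartheta(s)=s$ for $s\leqslant\gamma d$, $0\leqslant\vartheta'\leqslant1$ and $-1\leqslant\vartheta''\leqslant0$. Then
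$$
|\nabla\varphi|\leqslant\gamma,\qquad|\Delta\varphi|\leqslant2\gamma^2,\qquad\varphi(x)=0,\qquad e^{\varphi(y)}\leqslant1.032.
$$
Put $\mathcal Bw:=2\nabla\varphi\cdot\nabla w+(\Delta\varphi)w$, so that $\Delta(e^{\pm\varphi}w)=e^{\pm\varphi}(\Delta w+|\nabla\varphi|^2w\pm\mathcal Bw)$. By \eqref{eq:basic}, $\|\mathcal Bw\|\leqslant(\frac{\sqrt2}{4}+\frac18)N(w)\leqslant0.479N(w)$. Therefore
\begin{align*}
\Re a_\zeta(e^{-\varphi}w,e^{\varphi}\bar w)
&=\big\|\Delta w+|\nabla\varphi|^2w\big\|^2-\|\mathcal Bw\|^2+\Re\zeta\,\|w\|^2\\
&\geqslant\big(\tfrac12-\tfrac1{16}-0.479^2\big)N(w)^2\geqslant\tfrac15N(w)^2.
\end{align*}
Let $g^1$ be the Green function of the first space with pole $x$, let $g^2$ be that of the second with pole $y$, and put $w_i:=e^\varphi g^i$. The last inequality and \eqref{eq:basic} give
$$
N(w_1)N(w_2)\leqslant\frac{25\cdot1.032}{2\pi\kappa^2}.
$$

Take a radial $\chi\in C_c^\infty(B(x,d))$ with $\chi=1$ on $B(x,d-1/\gamma)$, $|\chi'|\leqslant2\gamma$ and $|\chi''|\leqslant5\gamma^2$. As $d-1/\gamma\geqslant1/\gamma$, we have $|\Delta\chi|\leqslant7\gamma^2$ and $\chi(x)=\chi(y)=1$. With $\mathcal Cg:=2\nabla\chi\cdot\nabla g+(\Delta\chi)g$,
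$$
G_1(x,y)-G_2(x,y)=a_\zeta(g^2,\chi g^1)-a_\zeta(g^1,\chi g^2)
=\int\big(\Delta g^2\,\mathcal Cg^1-\Delta g^1\,\mathcal Cg^2\big).
$$
The integrand is supported in the annulus $d-1/\gamma\leqslant|p-x|\leqslant d$, where $\varphi\geqslant\gamma d-2$. On this annulus,
\begin{align*}
\|\mathcal Cg^i\|&\leqslant e^{2-\gamma d}\big(4\gamma\|\nabla w_i\|+11\gamma^2\|w_i\|\big)\leqslant1.395\,e^{2-\gamma d}N(w_i),\\
\|\Delta g^i\|&\leqslant e^{2-\gamma d}\big(1+\tfrac1{16}+0.479\big)N(w_i)\leqslant1.542\,e^{2-\gamma d}N(w_i).
\end{align*}
Since $2\cdot1.395\cdot1.542\cdot e^4\cdot25\cdot1.032/(2\pi)<1000$, the lemma follows.
\end{proof}

\subsection{The edge and corner terms}

An edge has type $\cc$ (clamped) or $\hh$ (hinged). For a half-plane, or a wedge with vertex $0$, we take the $N$-closure of the smooth compactly supported functions which vanish on the edges, whose normal derivative vanishes on the clamped edges, and which, for the wedge, vanish near $0$. These spaces are admissible. If all edges are clamped, the space is $H^2_0$. A wedge with a hinged edge is always assumed to have angle less than $\pi$.

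Write $k_U(x):=G_U(x,x)$. For the whole plane,
$$
k_0=\frac1{4\pi^2}\int_{\R^2}\frac{d\xi}{|\xi|^4+\zeta}=\frac1{8\sqrt\zeta}.
$$
For an edge $e$ of a polygon or wedge $U$, let $H_e$ be the half-plane which coincides with $U$ near the interior points of $e$, with the same boundary type. Set $b_e:=k_{H_e}-k_0$ on $H_e$. This is a function $b(s)$ of the distance $s$ to $\partial H_e$, and $|b(s)|\leqslant\varrho(s)$ by Lemma \ref{lem:local}. Let $S_e$ be the set of points of $H_e$ whose orthogonal projection onto $\partial H_e$ lies in $e$. Define on $\R^2$
\begin{equation}\label{eq:E}
E_U:=\one_U\,(k_U-k_0)-\sum_e\one_{S_e}\,b_e.
\end{equation}
The identities in the next two lemmas are proved for $\zeta>0$, and extend to $\Re\zeta>0$ by analyticity.

\begin{lemma}\label{lem:edge}
For a clamped edge, $\int_0^\infty b(s)\,ds=-\beta\zeta^{-3/4}$.
\end{lemma}

\begin{proof}
Take the Fourier transform along the edge, with frequency $\mu$. Let $g$ be the fundamental solution of $(\mu^2-\partial_s^2)^2+\zeta$ on $\R$, and let $r_\pm:=(\mu^2\pm i\sqrt\zeta)^{1/2}$. Then
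$$
g(0)=\frac1{2r_+r_-(r_++r_-)},\qquad g'(0)=0,\qquad-g''(0)=\frac1{2(r_++r_-)}.
$$
Clamping at $s=0$ decouples the two half-lines, and subtracts $g(s)^2/g(0)+g'(s)^2/(-g''(0))$ from the diagonal of the Green function. We have $\int_\R g^2=-\partial_\zeta g(0)$ and $\int_\R(g')^2=\partial_\zeta g''(0)$. Moreover $r_+r_-=\sqrt{\mu^4+\zeta}$ and $(r_++r_-)^2=2\mu^2+2\sqrt{\mu^4+\zeta}$. Hence
\begin{align*}
\int_0^\infty b\,ds&=-\frac1{4\pi}\int_\R\partial_\zeta\log\big(r_+r_-(r_++r_-)^2\big)d\mu\\
&=-\frac{\zeta^{-3/4}}{4\pi}\int_0^\infty\Big(\frac1{\mu^4+1}+1-\frac{\mu^2}{\sqrt{\mu^4+1}}\Big)d\mu.
\end{align*}
The last integral equals $\pi/(2\sqrt2)+\Gamma(3/4)^2/\sqrt\pi$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $W$ be a wedge with vertex $0$, angle $\alpha$ and edge types $X,Y$. Then
\begin{equation}\label{eq:Edecay}
|E_W(x)|\leqslant3\varrho\big(|x|\sin(\alpha/2)\big).
\end{equation}
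The number $c_{XY}(\alpha):=\zeta\int_{\R^2}E_W$ does not depend on $\zeta$, and is locally bounded in $\alpha$.
\end{lemma}

\begin{proof}
Let $d:=|x|\sin(\alpha/2)$. If $B(x,d)$ meets no edge and $x\in W$, compare $W$ with the plane by Lemma \ref{lem:local}. If it meets the edge $e$, then it meets no other edge and $W$ agrees with $H_e$ on it; moreover $x\in W$ if and only if $x\in S_e$, and we compare $W$ with $H_e$. Each remaining term of \eqref{eq:E} is at most $\varrho(d)$. This proves \eqref{eq:Edecay} and the local boundedness. The independence of $\zeta$ follows from $E_W(x;\zeta)=\zeta^{-1/2}E_W(\zeta^{1/4}x;1)$.
\end{proof}

For $\xi>0$, define
\begin{align*}
\Delta_{\hh\hh}(\alpha,\xi)&:=4e^{-2\alpha\xi}(\sinh^2\alpha\xi+\sin^2\alpha),\\
\Delta_{\hh\cc}(\alpha,\xi)=\Delta_{\cc\hh}(\alpha,\xi)&:=2e^{-2\alpha\xi}(\sinh2\alpha\xi-\xi\sin2\alpha),\\
\Delta_{\cc\cc}(\alpha,\xi)&:=4e^{-2\alpha\xi}(\sinh^2\alpha\xi-\xi^2\sin^2\alpha).
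\end{align*}
These functions are positive, tend to $1$ exponentially as $\xi\to\infty$, and vanish at most to finite order at $\xi=0$. Set
$$
m_{XY}(\alpha):=c_{XY}(\alpha)+\frac1{4\pi}\int_0^\infty\log\Delta_{XY}(\alpha,\xi)\,d\xi.
$$

\begin{lemma}\label{lem:four}
Let $\alpha_1,\alpha_2,\alpha_3>0$ and $\omega:=\alpha_1+\alpha_2+\alpha_3<2\pi$, with $\omega<\pi$ if $X$ or $Y$ is $\hh$. Then
\begin{equation}\label{eq:four}
m_{XY}(\omega)-m_{X\cc}(\alpha_1+\alpha_2)-m_{\cc Y}(\alpha_2+\alpha_3)+m_{\cc\cc}(\alpha_2)=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth combination of Green functions.} Take $\zeta=\kappa=1$ and the wedge $0<\theta<\omega$ with edge types $X,Y$. Let $\ell_1$ and $\ell_2$ be the rays $\theta=\alpha_1$ and $\theta=\alpha_1+\alpha_2$. For $I\subset\{1,2\}$, cut the wedge along the rays $\ell_i$, $i\in I$, and clamp both sides of each cut. Let $G_I$ be the Green function of the resulting direct sum of wedges, and put $K:=\sum_I(-1)^{|I|}G_I$. In the alternating sum of the functions \eqref{eq:E}, the terms $k_0$ and $b_e$ cancel. So do the wedges of angles $\alpha_1$ and $\alpha_3$. Thus
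\begin{equation}\label{eq:trK}
\int K(x,x)\,dx=c_{XY}(\omega)-c_{X\cc}(\alpha_1+\alpha_2)-c_{\cc Y}(\alpha_2+\alpha_3)+c_{\cc\cc}(\alpha_2).
\end{equation}

Around each $x\neq0$ there is a disc, of radius comparable to $|x|$, which misses one of the two rays. On this disc the four spaces agree in pairs, and the two members of a pair have opposite signs in $K$. The difference of their Green functions is bounded. In each variable, it solves the homogeneous equation with homogeneous clamped or hinged conditions on straight boundary pieces. By elliptic regularity \cite{ADN}, applied in one variable after the other, $K$ is smooth near the diagonal in each of the three closed sectors, away from the vertex. By Lemma \ref{lem:local} and the same regularity estimates, all derivatives of $K$ on the diagonal decay exponentially as $|x|\to\infty$.

\smallskip\emph{Step 2: a conservation law.} Substitute $x=e^t(\cos\theta,\sin\theta)$ and $u=e^tw$. Then
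$$
\int\big(|\Delta u|^2+|u|^2\big)dx=\int\Big(\big|\big((\partial_t+1)^2+\partial_\theta^2\big)w\big|^2+e^{4t}|w|^2\Big)dt\,d\theta.
$$
The Green functions become $\widetilde G_I=e^{-t-t'}G_I$. For $t\neq t'$ they are smooth up to the edges, and they are annihilated in the variables $(t,\theta)$ by
$$
\partial_t^4+2\partial_t^2\partial_\theta^2+\partial_\theta^4-2\partial_t^2+2\partial_\theta^2+1+e^{4t},
$$
and likewise in $(t',\theta')$. With $\widetilde K:=e^{-t-t'}K$, define
$$
\tau(t,t'):=\int_0^\omega\widetilde K\big|_{\theta'=\theta}\,d\theta,\qquad
\upsilon(t,t'):=\int_0^\omega\partial_\theta\partial_{\theta'}\widetilde K\big|_{\theta'=\theta}\,d\theta,
$$
where derivatives are taken within each sector. By Step 1 these functions are smooth on $\R^2$.

For $t\neq t'$ we integrate by parts along $\theta'=\theta$, separately for each $\widetilde G_I$. Under the integral, $\partial_\theta^2$ and $\partial_{\theta'}^2$ may both be replaced by $-\partial_\theta\partial_{\theta'}$, and $\partial_\theta^4$ and $\partial_{\theta'}^4$ by $\partial_\theta^2\partial_{\theta'}^2$. No boundary terms arise, because in each variable $w=\partial_\theta w=0$ on a clamped edge and $w=\partial_\theta^2w=0$ on a hinged edge. Subtract the equations in the two sets of variables, and write $\partial_\pm:=\partial_t\pm\partial_{t'}$. We obtain
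$$
\partial_+\partial_-\Psi+(e^{4t}-e^{4t'})\tau=0,\qquad
\Psi:=\Big(\frac{\partial_+^2+\partial_-^2}{2}-2\Big)\tau-2\upsilon.
$$
By continuity this holds also for $t=t'$. Apply $\partial_-$ and restrict to the diagonal. With $J(t):=(\partial_-^2\Psi)(t,t)$, the result is $J'(t)=-8e^{4t}\tau(t,t)$. By Step 1, $J(+\infty)=0$. Therefore
\begin{equation}\label{eq:flux}
\int K(x,x)\,dx=\int_\R e^{4t}\tau(t,t)\,dt=\frac18\lim_{t\to-\infty}J(t).
\end{equation}

\smallskip\emph{Step 3: the limit at the vertex.} A translation in $t$ replaces the weight $e^{4t}$ by $\sigma e^{4t}$, and $t\to-\infty$ corresponds to $\sigma\downarrow0$. For $\sigma=0$, the Fourier transform in $t$ gives on each $\theta$-interval the form
$$
a^\xi(w)=\|w''+(1+i\xi)^2w\|^2=\|w''\|^2+2(\xi^2-1)\|w'\|^2+(1+\xi^2)^2\|w\|^2.
$$
It is bounded below by a multiple of $\|w''\|^2+(1+\xi^2)^2\|w\|^2$, uniformly in $\xi$. For large $\xi$ this is evident. For bounded $\xi$ it follows by compactness, once $a^\xi(w)=0$ implies $w=0$. If $\xi\neq0$, this holds since $(1+i\xi)^2$ is not real. If $\xi=0$, it holds since $w''+w=0$ has no nonzero solution with a clamped end, or with two hinged ends at distance less than $\pi$.

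The form with $\sigma=0$ is thus coercive in $H^2$ on the strip, and has a bounded Green function $\widetilde G_I^0$. Functions with compact support in $t$ are a core for every $\sigma\geqslant0$. Hence $\widetilde G_I^\sigma(p,p)$, the supremum of $2w(p)$ minus the form over real $w$, increases to $\widetilde G_I^0(p,p)$ as $\sigma\downarrow0$. The difference of these two numbers bounds the squared energy norm of $\widetilde G_I^0(\cdot,p)-\widetilde G_I^\sigma(\cdot,p)$. So the kernels converge boundedly and pointwise. The regularity estimates of Step 1 are locally uniform for $0\leqslant\sigma\leqslant1$, and give convergence of the derivatives of $\widetilde K$ as well. The limit in \eqref{eq:flux} is therefore the value of $J$ for $\sigma=0$.

For $\sigma=0$, the functions $\tau$ and $\upsilon$ depend on $t-t'$ only. Under the Fourier transform, $\partial_+$ becomes $0$ and $\partial_-$ becomes $2i\xi$. Hence
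\begin{equation}\label{eq:J}
\lim_{t\to-\infty}J(t)=\frac1{2\pi}\int_\R8\xi^2\big((1+\xi^2)\hat\tau+\hat\upsilon\big)d\xi.
\end{equation}

\smallskip\emph{Step 4: one-dimensional determinants.} Let $\hat G$ be the Green function of $a^\xi$ on an interval of length $\alpha$, with $\xi>0$ and with $n_\cc\in\{0,1,2\}$ clamped ends. We claim that
\begin{equation}\label{eq:det}
4\xi\int_0^\alpha\big((1+\xi^2)\hat G+\partial_\theta\partial_{\theta'}\hat G\big)\big|_{\theta'=\theta}\,d\theta
=\partial_\xi\log\Delta_{XY}(\alpha,\xi)+2\alpha-\frac{2\xi}{1+\xi^2}-\frac{n_\cc}{\xi}.
\end{equation}
The left-hand side is the trace of $\partial_\xi a^\xi$ relative to $a^\xi$. Put $\nu:=1+i\xi$ and $Q:=|\sin\alpha\nu|^2=\sinh^2\alpha\xi+\sin^2\alpha$. For two hinged ends, the eigenvalues of $a^\xi$ are $|(\pi j/\alpha)^2-\nu^2|^2$, $j\geqslant1$; they are positive for every $\alpha$, since $\xi>0$. The product formula for the sine shows that the trace is $\partial_\xi\log(Q/|\nu|^2)$, which is \eqref{eq:det}.

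Clamping imposes one or both of the constraints $w'(0)=0$ and $w'(\alpha)=0$. Write them as $\Gamma w=0$, and let $M:=\Gamma\hat G\Gamma^*$ with the hinged $\hat G$. The constrained Green function is $\hat G-\hat G\Gamma^*M^{-1}\Gamma\hat G$, so the trace increases by $\partial_\xi\log\det M$. The sine series of $\hat G$ and the partial fraction expansions of $\cot$ and $1/\sin$ give
\begin{align*}
M_{11}=M_{22}&=-\frac{\Im(\nu\cot\alpha\nu)}{2\xi}=\frac{\sinh\alpha\xi\cosh\alpha\xi-\xi\sin\alpha\cos\alpha}{2\xi Q},\\
M_{12}&=-\frac{\Im(\nu/\sin\alpha\nu)}{2\xi}=\frac{\cos\alpha\sinh\alpha\xi-\xi\sin\alpha\cosh\alpha\xi}{2\xi Q}.
\end{align*}
Consequently $M_{11}^2-M_{12}^2=(\sinh^2\alpha\xi-\xi^2\sin^2\alpha)/(4\xi^2Q)$. This proves \eqref{eq:det} for $n_\cc=1$ and $n_\cc=2$.

In the alternating sum over $I$, the last three terms of \eqref{eq:det} cancel. Thus $4\xi((1+\xi^2)\hat\tau+\hat\upsilon)=\partial_\xi\log\mathcal D$ for $\xi>0$, where
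$$
\mathcal D(\xi):=\frac{\Delta_{XY}(\omega,\xi)\,\Delta_{\cc\cc}(\alpha_2,\xi)}{\Delta_{X\cc}(\alpha_1+\alpha_2,\xi)\,\Delta_{\cc Y}(\alpha_2+\alpha_3,\xi)}.
$$
The integrand of \eqref{eq:J} is even. By \eqref{eq:flux} and an integration by parts,
$$
\int K(x,x)\,dx=\frac1{4\pi}\int_0^\infty\xi\,\partial_\xi\log\mathcal D\,d\xi=-\frac1{4\pi}\int_0^\infty\log\mathcal D\,d\xi.
$$
Together with \eqref{eq:trK}, this is \eqref{eq:four}.
\end{proof}

\begin{lemma}\label{lem:corner}
For $0<\alpha<2\pi$, $c_{\cc\cc}(\alpha)$ equals the number $c(\alpha)$ of \eqref{eq:corner}.
\end{lemma}

\begin{proof}
By \eqref{eq:four} with $X=Y=\cc$, the increment $m_{\cc\cc}(\alpha+h)-m_{\cc\cc}(\alpha)$ does not depend on $\alpha$. It is additive in $h$ and locally bounded, so $m_{\cc\cc}$ is an affine function. Denote its slope by $s$.

Take $(X,Y)=(\hh,\cc)$ and $(\alpha_1,\alpha_2,\alpha_3)=(\frac\pi8,\frac\pi8,\frac\pi6)$ in \eqref{eq:four}. This gives $m_{\hh\cc}(\frac{5\pi}{12})-m_{\hh\cc}(\frac\pi4)=s\pi/6$. Next take $X=Y=\hh$ and $\alpha_1=\alpha_2=\frac\pi{12}$, and subtract the identities for $\alpha_3=\frac\pi3$ and $\alpha_3=\frac\pi6$. As $m_{\cc\hh}=m_{\hh\cc}$ by reflection, we obtain
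\begin{equation}\label{eq:slope}
m_{\hh\hh}(\pi/2)-m_{\hh\hh}(\pi/3)=s\pi/6.
\end{equation}

For $\alpha=\pi/n$, $n\geqslant2$, the hinged space consists of the restrictions of the functions in $H^2(\R^2)$ which are odd under the dihedral group $D_n$. Indeed, smooth odd functions vanish to second order at $0$, so cutting them off near $0$ converges in $H^2$. Let $G_0$ be the fundamental solution of $\Delta^2+1$, which is radial and has integral $1$. Then $k_W(x)=\sum_{g\in D_n}\det(g)\,G_0(x-gx)$, and $b(s)=-G_0(2s)$. Integrate $E_W$ over $B(0,R)$. By symmetry, the $n$ reflections contribute $-\frac12\int_{B(0,R)}G_0(2|x_2|)\,dx$, which cancels the two edge terms. As $R\to\infty$, the rotations give
$$
c_{\hh\hh}(\pi/n)=\frac1{2n}\sum_{j=1}^{n-1}\frac1{4\sin^2(\pi j/n)}=\frac{n^2-1}{24n}=\frac{\pi}{24\alpha}-\frac{\alpha}{24\pi}.
$$
Since $\Delta_{\hh\hh}=|1-e^{2i\alpha-2\alpha\xi}|^2$,
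$$
\int_0^\infty\log\Delta_{\hh\hh}\,d\xi=-\frac1\alpha\sum_{j\geqslant1}\frac{\cos2j\alpha}{j^2}=-\frac{\pi^2}{6\alpha}+\pi-\alpha.
$$
Hence $m_{\hh\hh}(\alpha)=\frac14-\frac{7\alpha}{24\pi}$ for $\alpha=\pi/n$, and \eqref{eq:slope} gives $s=-\frac7{24\pi}$.

Finally,
$$
\int_0^\infty\log\Delta_{\cc\cc}\,d\xi=-\frac{\pi^2}{6\alpha}+\int_0^\infty\log\Big(1-\frac{\xi^2\sin^2\alpha}{\sinh^2\alpha\xi}\Big)d\xi.
$$
For $\alpha=\pi$ we have $E_W=0$, so $m_{\cc\cc}(\pi)=-\frac1{24}$. Thus $m_{\cc\cc}(\alpha)=\frac14-\frac{7\alpha}{24\pi}$ for all $\alpha$, which is \eqref{eq:corner}.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:trace}.}
Let $\Re\zeta\geqslant\kappa^4/2$. The eigenfunction expansion of the Green function gives $\int_\Omega k_\Omega=\sum_j(\lambda_j+\zeta)^{-1}$. By Lemmas \ref{lem:edge}, \ref{lem:wedge} and \ref{lem:corner},
\begin{equation}\label{eq:resolvent}
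\sum_j\frac1{\lambda_j+\zeta}=\frac{|\Omega|}{8\zeta^{1/2}}-\frac{\beta|\partial\Omega|}{\zeta^{3/4}}+\frac1\zeta\sum_vc(\alpha_v)+\mathcal R(\zeta),
\end{equation}
where $\mathcal R:=\int E_\Omega-\sum_v\int E_{W_v}$. We claim that, almost everywhere,
\begin{equation}\label{eq:pointwise}
\Big|E_\Omega-\sum_v\one_{B(v,R_v)}E_{W_v}\Big|\leqslant\varrho(\delta)\one_\Omega+\sum_e\one_{S_e\cap\{{\rm dist}(\cdot,e)\geqslant\delta\}}|b_e|.
\end{equation}
If $x\in B(v,R_v)$, then $\Omega$ agrees with $W_v$ on $B(x,\delta)$. The terms of the two edges at $v$ cancel, and all other edges are at distance at least $\delta$. If $x$ lies in none of these discs, then $B(x,\delta)$ contains no vertex and meets at most one edge, and we argue as in Lemma \ref{lem:wedge}. In both cases Lemma \ref{lem:local} gives \eqref{eq:pointwise}.

Integrate \eqref{eq:pointwise}, and use \eqref{eq:Edecay} outside $B(v,R_v)$. Since $\kappa\delta\geqslant4$,
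\begin{align*}
|\mathcal R(\zeta)|&\leqslant|\Omega|\varrho(\delta)+|\partial\Omega|\int_\delta^\infty\varrho(s)\,ds+\sum_v\frac{6\pi}{\sin^2(\alpha_v/2)}\int_\delta^\infty s\varrho(s)\,ds\\
&\leqslant\varrho(\delta)\Big(|\Omega|+\frac\delta2|\partial\Omega|+\frac{9\pi}2\sum_vR_v^2\Big)\leqslant A_\Omega\,\varrho(\delta).
\end{align*}
Put $z:=\kappa^4$, and apply $\frac{(-1)^{q-1}z^q}{(q-1)!}\partial_\zeta^{q-1}$ to \eqref{eq:resolvent} at $\zeta=z$. The left-hand side becomes $\sum_jf(\lambda_j)$, and the explicit terms become $\Theta$. By Cauchy's estimate on the circle $|\zeta-z|=z/2$, the remainder contributes at most $2^{q-1}zA_\Omega\varrho(\delta)=\varepsilon$.
\qed

\subsection{Discretization and accuracy}

We can now state the main result. The numbers $\up_j$ may be the Ritz values of any finite-dimensional subspace of $H^2_0(\Omega)$, and different $j$ may even come from different subspaces.

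\begin{theorem}\label{thm:main}
Assume {\bf AG}. Let $q\geqslant2$ be an integer and $\kappa\geqslant3q/\delta$. Let $\up_1\leqslant\dots\leqslant\up_n$ be any upper bounds for the first $n$ eigenvalues of \eqref{eq:evp}. Define $D$ and $\lo_k$ by \eqref{eq:lower}, \eqref{eq:f} and \eqref{eq:Theta}. Then
$$
\lo_k\leqslant\lambda_k\leqslant\up_k,\qquad k=1,\dots,n.
$$
For fixed $q$ and $\kappa$, the lower bounds do not decrease when the upper bounds are improved. In particular, Ritz values of nested spaces give nested enclosures.

If moreover $n\geqslant|\Omega|\kappa^2/4$ and $2(q+1)\up_k\leqslant\kappa^4$, then
\begin{multline}\label{eq:main}
\max\Big\{\up_k-\lo_k,\ \sum_{j\leqslant k}(\up_j-\lambda_j)\Big\}\leqslant\frac{2\kappa^4}{q}D\\
\leqslant2\sum_{j\leqslant n}(\up_j-\lambda_j)+1001\,A_\Omega\,\kappa^62^{-q}.
\end{multline}
\end{theorem}

\begin{proof}
The first assertions follow from Theorem \ref{thm:trace} and Lemma \ref{lem:abs}. Let $z=\kappa^4$. We have $|f'(0)|=q/z$ and
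$$
|f'(\up_k)|\geqslant\frac qz\,e^{-(q+1)\up_k/z}\geqslant\frac q{2z}.
$$
So Lemma \ref{lem:abs}(3) gives the first inequality in \eqref{eq:main}.

For $\zeta=z$, the value $k_\Omega(x)$ is the supremum of $2u(x)-N(u)^2$ over real $u\in H^2_0(\Omega)$. Hence $k_\Omega\leqslant k_0$, and
$$
\sum_j\frac{z}{\lambda_j+z}\leqslant\frac{|\Omega|\kappa^2}8.
$$
Therefore at most $|\Omega|\kappa^2/4\leqslant n$ eigenvalues lie in $[0,z]$, and
$$
\sum_{j>n}f(\lambda_j)\leqslant2^{1-q}\sum_j\frac z{\lambda_j+z}\leqslant2^{-q}\frac{|\Omega|\kappa^2}4.
$$
Since $e^{-\kappa\delta/2}\leqslant e^{-3q/2}\leqslant4^{-q}$, we also have $\varepsilon\leqslant500A_\Omega\kappa^22^{-q}$. Now Lemma \ref{lem:abs}(4) and $q\geqslant2$ give the second inequality.
\end{proof}

\begin{remark}
For fixed $k$, take $\kappa=3q/\delta$. The last term of \eqref{eq:main} is below a tolerance $\epsilon$ for $q=\mathcal O(\log(1/\epsilon))$, and $n=\mathcal O(\log^2(1/\epsilon))$ Ritz values suffice. Thus the computable number $2\kappa^4D/q$ is a guaranteed error estimator, and it is efficient with constant $2$ for the first $n$ eigenvalues taken together. If $\lo_{k+1}>\up_k$, then Lemma \ref{lem:space} also certifies the Ritz vectors:
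$$
\sum_{j\leqslant k}\|\Delta(\tilde u_j-\Pi\tilde u_j)\|^2\leqslant\frac{2\kappa^4D}{q}\cdot\frac{\lo_{k+1}}{\lo_{k+1}-\up_k}.
$$
\end{remark}

Below, $\lesssim$ denotes an inequality up to a constant which does not depend on the level $l$. The next result applies to elements of any order, on uniform or graded meshes.

\begin{corollary}
Let $V_l\subset H^2_0(\Omega)$ have dimensions $N_l\to\infty$. Suppose that for some $r>0$ and $s\geqslant0$,
$$
\lambda_j(V_l)-\lambda_j\lesssim j^sN_l^{-r},\qquad1\leqslant j\leqslant(\log N_l)^3.
$$
Choose $q=\lceil r\log_2N_l\rceil$, $\kappa=3q/\delta$ and $n=\lceil|\Omega|\kappa^2/4\rceil$. Then for every fixed $k$ and all large $l$,
$$
\lambda_k(V_l)-\lo_k\lesssim N_l^{-r}(\log N_l)^{\max\{2s+2,\,6\}}.
$$
\end{corollary}

\begin{proof}
For large $l$ we have $k\leqslant n\leqslant(\log N_l)^3$ and $2(q+1)\lambda_k(V_l)\leqslant\kappa^4$. Insert $n\lesssim q^2$ and $2^{-q}\leqslant N_l^{-r}$ into \eqref{eq:main}.
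\end{proof}

\subsection{Multi-level scheme and complexity}

Let $V_0\subset V_1\subset\dots\subset H^2_0(\Omega)$ have dimensions $N_l\to\infty$.

\medskip\noindent\textbf{Assumption AR.} $N_{l+1}\lesssim N_l$, and $\eta(V_l)\lesssim N_l^{-r}$ for some $r>0$.
\medskip

Examples are the Bogner--Fox--Schmit spaces on rectangular grids, and the nested piecewise quadratic spaces of \cite{DOS} on triangular grids. Under uniform refinement, {\bf AR} holds with $r\leqslant1$ whenever the source problem has $H^{2+r}$ regularity; see \cite{BR} for the admissible exponents.

\begin{algorithm}\label{alg}
Enclosures on nested spaces. Start from $[0,\infty]$ for every eigenvalue, and for $l=0,1,2,\dots$ proceed as follows.
\begin{description}
\item[Step 1] Set $q=\max\{2,\lceil r\log_2N_l\rceil\}$ and $\kappa=3q/\delta$. Let $m$ be the first level with $N_m\geqslant q^{5/r}$, or $m=l$ if that is smaller.
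\item[Step 2] Compute $W=T_{V_l}^qV_m$ by solving source problems in $V_l$.
\item[Step 3] Compute the Ritz values $\up_j=\lambda_j(W)$, $j=1,\dots,N_m$, and the numbers $\lo_j$ of \eqref{eq:lower}.
\item[Step 4] Intersect the current enclosure of $\lambda_j$ with $[\lo_j,\up_j]$.
\end{description}
\end{algorithm}

\begin{theorem}\label{thm:multi}
Assume {\bf AG}. On every level, Algorithm \ref{alg} returns guaranteed enclosures, and they are nested. This remains true if Step 2 is carried out inexactly.

If {\bf AR} holds and Step 2 is exact, then for every fixed $k$ and all large $l$, the enclosure of $\lambda_k$ has width
$$
\lesssim N_l^{-r}(\log N_l)^{10}.
$$
Level $l$ requires $\lesssim(\log N_l)^{1+5/r}$ source problems in $V_l$, and one eigenvalue problem of size $\lesssim(\log N_l)^{5/r}$.
\end{theorem}

\begin{proof}
The first part holds for any $W\subset H^2_0(\Omega)$, by Theorem \ref{thm:main}. For large $l$ we have $q^{5/r}\leqslant N_m\lesssim q^{5/r}$, which gives the count of operations.

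Put $n_*:=\lceil|\Omega|\kappa^2/4\rceil\lesssim q^2$. Comparison with a square contained in $\Omega$ gives $\lambda_{n_*}\lesssim n_*^2\lesssim q^4$. By \eqref{eq:weyl}, for large $l$,
$$
\lambda_j(V_l)-\lambda_j\leqslant2\lambda_j^2\eta(V_l)\lesssim q^8N_l^{-r},\qquad j\leqslant n_*.
$$
With $\Lambda:=2\lambda_{n_*}(V_l)$ we have $\Lambda\eta(V_m)\lesssim q^4q^{-5}$, which is at most $1/2$ for large $l$. Lemma \ref{lem:iter} then yields $n_*\leqslant N_m$ and
$$
\up_j-\lambda_j\lesssim q^8N_l^{-r}+q^44^{-q}\lesssim q^8N_l^{-r},\qquad j\leqslant n_*.
$$
Apply \eqref{eq:main} to the first $n_*$ values. By Lemma \ref{lem:abs}(2), the further values can only improve the bound.
\end{proof}

\begin{remark}
The source problems in Step 2 are symmetric positive definite and suited to multigrid. Step 2 may also be replaced by the correction scheme of \cite{LinXie} on the spaces $V_l$. Its output again consists of Ritz values, so the enclosures stay valid however coarse the initial grid is.
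\end{remark}

\section{Numerical illustration}\label{sec:ne}

The numbers in this section are rounded and are not verified computations. No proof depends on them. We take $\Omega=(0,1)^2$. Then {\bf AG} holds with $\delta=1/3$, and $A_\Omega\approx15.7$, $\beta\approx0.155807$, $c(\pi/2)\approx0.22736$.

\subsection{On the proved constants}
With $\kappa=9q$, the last term of \eqref{eq:main} first drops below $1$ at about $q=70$. Theorem \ref{thm:main} then asks for about $10^5$ Ritz values. With this bound on the remainder, the method does not compete in practice with those of \cite{CG,CP1}.

\subsection{On the true remainder}
The formula itself appears to be accurate much earlier. Let $q\to\infty$ with $\kappa^4=q/t$. Then $f(\lambda)$ tends to $e^{-t\lambda}$, and $\Theta$ tends to
$$
\frac{|\Omega|}{8\sqrt{\pi t}}-\frac{\beta|\partial\Omega|}{\Gamma(3/4)\,t^{1/4}}+4c(\pi/2).
$$
For $t=10^{-4}$ this is $7.0524-5.0859+0.9094=2.8759$. The first nineteen values of $\sqrt{\lambda_j}$ for the clamped square are approximately as follows (cf.\ \cite{Wieners}); a star marks a double value.
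\begin{center}
\begin{tabular}{ccccccc}\hline
$35.985$&$73.394^*$&$108.217$&$131.581$&$132.205$&$165.000^*$&$210.522^*$\\
$220.033$&$242.154$&$243.145$&$296.34^*$&$308.90$&$309.16$&$340.58^*$\\\hline
\end{tabular}
\end{center}
They give $\sum_je^{-t\lambda_j}\approx2.8759$ as well. This is a check of the constants $\beta$ and $c(\pi/2)$, and it suggests that a few dozen Ritz values already carry the information for a useful lower bound.

\section{Concluding remarks}\label{sec:cr}

In this paper, we have shown that the Rayleigh--Ritz method for the clamped plate on a polygon certifies itself. A single nested conforming hierarchy gives monotone guaranteed bounds from both sides, and the lower bounds inherit the convergence rate of the upper ones up to logarithmic factors. The certificate is a short list of upper bounds, and it can be checked without knowing how they were obtained.

Two problems remain. The first is a sharper explicit bound for the remainder in Theorem \ref{thm:trace}; Section \ref{sec:ne} indicates that this is the main obstacle to practical use. The second is the extension to other domains. For curved boundaries the local expansion of the trace does not terminate, and for polyhedra the vertex terms are not reduced to one-dimensional integrals by the present argument.

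\end{document}
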